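\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp $L_2$-variation estimates for L\'evy driven BSDEs]{Sharp $L_2$-variation estimates for L\'evy driven BSDEs with arbitrary terminal conditions}
\author{Claude}
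\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L_2$-variation of backward stochastic differential equations (BSDEs) with Lipschitz generator driven by a multidimensional L\'evy process. For terminal conditions depending on finitely many increments, we show that fractional smoothness of order $\theta<1$ is equivalent to an estimate of the increments of $Z$ in the full norm. We also find a necessary and sufficient condition for the optimal rate $n^{-1/2}$. For an arbitrary square integrable terminal condition, we bound the variation in terms of the approximability of the data by functions of increments of the noise. This bound is sharp, including a logarithm at the endpoint. It applies to path-dependent functionals of L\'evy driven SDEs without any non-degeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out which properties of the terminal condition $\xi$ govern the $L_2$-variation of the solution $(Y,Z)$ to
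\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,V_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dM_s,\qquad 0\le t\le T.
\end{equation}
Here $M$ collects the Brownian part and the compensated jump measure of a L\'evy process $X$, the process $V$ is adapted, and $f$ is Lipschitz. For a net $\tau=\{0=t_0<\dots<t_n=T\}$ with cells $I_i=(t_{i-1},t_i]$ and mesh $|\tau|$, the $L_2$-variation is
\[
\var(\tau):=\max_i\sup_{t\in I_i}\|Y_t-Y_{t_{i-1}}\|+\osc(Z,\tau),
\]
where $\|\cdot\|$ is the $L_2$-norm and
\[
\osc(z,\tau)^2:=\sum_{i=1}^n\int_{I_i}\|z_t-\hat z_i\|^2dt,\qquad
\hat z_i:=\frac1{|I_i|}\,\E\Big[\int_{I_i}z_t\,dt\,\Big|\,\cF_{t_{i-1}}\Big].
\]
It is through this quantity that the exact solution enters the error analysis of backward Euler schemes \cite{Zh,BT,BE}.

For Brownian BSDEs, Zhang \cite{Zh} proved $\var(\tau)\le c|\tau|^{1/2}$ for Lipschitz functionals of a diffusion. Gobet and Makhlouf \cite{GM} and Geiss, Geiss and Gobet \cite{GGG} replaced the Lipschitz condition by fractional smoothness, for functions of finitely many values of an elliptic diffusion. Without a forward process, Hu, Nualart and Song \cite{HNS} obtained regularity of $Z$ from two Malliavin derivatives of the data. Geiss and Ylinen \cite{GY} used decoupling to bound the increments of $Y$ and the integrals $\int_s^t|Z_r|^2dr$, which does not give a rate for $\osc(Z,\tau)$.

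With jumps, Bouchard and Elie \cite{BE} treated Lipschitz functions of the terminal value of a jump diffusion. Their rate is $\frac12-\varepsilon$ in general, and $\frac12$ under a non-degeneracy condition on the jump coefficient. For the zero generator see \cite{GGL,GN}.

Our starting point is the main theorem of C.~Geiss and Steinicke \cite[Theorem 5.1]{GS}. There $X$ is real valued and square integrable, and $f$ depends on $Z$ through one linear functional. The terminal condition belongs to a space $\HH$ of random variables depending only on the increments of $M$ over a fixed partition $\cR=\{r_0,\dots,r_m\}$. Fractional smoothness of $Y_{r_k}$ is shown to be equivalent to bounds for $\|Y_t-Y_s\|$ and $\|Z_t\|$. The increments $Z_t-Z_s$, however, are estimated only after testing against a fixed function of the jump size. That estimate gives no bound for $\osc(Z,\tau)$ in general, and it does not imply the other conditions.

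We prove the following, for L\'evy processes of any dimension and generators that are Lipschitz in the whole of $Z$.
\begin{enumerate}[1.]
\item For $\xi\in\HH$ the estimate for $Z_t-Z_s$ holds in the full norm. For smoothness $\theta<1$ it is equivalent to the other three conditions (Theorem \ref{main}).
\item For $\xi\in\HH$ we characterize when $\var(\tau)=O(n^{-1/2})$ can be achieved with $n$ cells. The condition is weaker than fractional smoothness of any order (Theorem \ref{rate}).
\item The hypothesis $\xi\in\HH$ can be removed from the estimate of the variation. For every $\xi\in L_2$,
\[
b(h)\le\sup_{\tau\supseteq\cR,\ |\tau|\le h}\var(\tau)\le C\Big(b(h)+\sqrt h+\sqrt h\int_h^\infty\frac{a(u)}{u^{3/2}}\,du\Big).
\]
Here $b$ is the modulus of fractional smoothness at the times $r_k$, and $a(u)$ is the error in approximating the data by functions of increments over nets of mesh at most $u$ (Theorem \ref{general}). In the setting of \cite{GS} one has $a=0$. The theorem covers L\'evy driven SDEs, a case raised in \cite[Section 7]{GS}.
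\item The integral term cannot be improved. Moreover, the pointwise equivalences of \cite{GS} are false for L\'evy driven SDEs, even for an Ornstein--Uhlenbeck process with non-degenerate Brownian part.
\end{enumerate}

Section \ref{s2} fixes the setting, and Section \ref{s3} describes the chaos structure that we use. Section \ref{s4} treats $\xi\in\HH$ and Section \ref{s5} treats general terminal conditions. The examples showing sharpness are in Section \ref{s6}.

\section{Setting}\label{s2}

Let $X=(X_t)_{t\in[0,T]}$ be a non-deterministic L\'evy process in $\R^d$ with L\'evy measure $\nu$. No moments are assumed. Let $(\cF_t)$ be its augmented natural filtration, $L_2:=L_2(\Omega,\cF_T,\PP)$ and $\E_t:=\E[\,\cdot\,|\cF_t]$. The L\'evy--It\^o decomposition provides a standard Brownian motion $W$ in $\R^{d_0}$, where $d_0\ge0$ is the rank of the Gaussian covariance, and a Poisson random measure $N$ with compensated version $\tilde N$. Put $H:=\R^{d_0}\oplus L_2(\nu)$. For a predictable $H$-valued process $z=(z^W,z^N)$ and $e\in H$ let
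\[
\int z\,dM:=\int z^W_t\cdot dW_t+\iint z^N_t(x)\,\tilde N(dt,dx),\qquad M_t(e):=\int_0^te\,dM.
\]

We write $\|\cdot\|$ for the norm of $L_2(\Omega;\cK)$, whatever the separable Hilbert space $\cK$ is. The norm of a function or process in $L_2(I,dt)$ is denoted by $\|\cdot\|_I$, so that $\|z\|_I^2=\int_I\|z_t\|^2dt$. Processes that agree $dt\otimes d\PP$-a.e.\ are called versions of each other. Adapted measurable integrands are replaced by predictable versions without mention.

Every $\eta\in L_2$ has a chaos expansion $\eta=\sum_nI_n(g_n)$ with symmetric kernels $g_n\in L_2([0,T]^n;H^{\otimes n})$, see \cite{Ito}. Writing the multiple integrals as iterated integrals gives
\begin{equation}\label{repr}
\eta=\E\eta+\int_0^T\cZ_t\eta\,dM_t,\qquad
\cZ_t\eta=\sum_{n\ge1}nI_{n-1}\big(g_n(t,\cdot)\one_{(0,t]^{n-1}}\big).
\end{equation}
In particular,
\begin{equation}\label{iso}
\|\cZ\eta\|_{(s,t]}=\|\E_t\eta-\E_s\eta\|,\qquad \cZ(\E_t\eta)=\one_{(0,t]}\cZ\eta .
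\end{equation}
Applied coordinatewise, $\cZ$ also acts on $H$-valued random variables and then takes values in $H\otimes H$.

Let $H'$ be a separable Hilbert space. Throughout the paper $\xi\in L_2$, and we assume:
\begin{enumerate}
\item[$(A_f)$] $f:[0,T]\times H'\times\R\times H\to\R$ is Borel, $\sup_t|f(t,0,0,0)|<\infty$, and for some $L\ge1$,
\[
|f(t,v,y,z)-f(t,v',y',z')|\le L\big(|v-v'|+|y-y'|+|z-z'|\big).
\]
\item[$(A_V)$] $V$ is a progressively measurable $H'$-valued process such that, for some $K>0$, $\|V_t\|\le K$ and $\|V_t-\E_sV_t\|\le K\sqrt{t-s}$ for all $s\le t$.
\end{enumerate}
Condition $(A_V)$ holds for $V=X$ if $X$ is square integrable. For any $X$ it holds for $V=\varphi(X)$ with $\varphi$ bounded and Lipschitz. The setting of \cite{GS} is the case $d=1$, $V=X$, with $f$ depending on $z$ through a scalar product. Their space $L_2(\mu)$ is identified with $H$ by $z\mapsto(\sigma z(0),xz(x))$.

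\begin{thm}[{\cite[Lemma 2.4]{TL}, \cite[Theorem 2.1, Proposition 2.2]{BBP}}]\label{exist}
Let $(A_f)$ hold, let $\xi\in L_2$, and let $V$ be progressively measurable with $\|V\|_{[0,T]}<\infty$. Then \eqref{bsde} has a unique solution with $Y$ adapted and c\`adl\`ag, $Z$ predictable, and $\E\sup_t|Y_t|^2+\|Z\|^2_{[0,T]}<\infty$. It is the limit of the Picard iterates in $L_2([0,T]\times\Omega)$. If $(Y',Z')$ is the solution for the data $(\xi',V')$, then
\[
\sup_t\|Y_t-Y'_t\|+\|Z-Z'\|_{[0,T]}\le c(L,T)\big(\|\xi-\xi'\|+\|V-V'\|_{[0,T]}\big).
\]
\end{thm}

We fix a net $\cR=\{0=r_0<\dots<r_m=T\}$, possibly with $m=1$. The letter $C$ denotes constants that may depend on the data, on $\cR$ and on smoothness exponents, but not on time variables or other nets.

Put $F_t:=f(t,V_t,Y_t,Z_t)$. Then $\|F_t\|\le C(1+\|Z_t\|)$, and hence
\begin{equation}\label{Yincr}
\|Y_t-Y_s\|^2\le C\int_s^t(1+\|Z_w\|^2)\,dw.
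\end{equation}
Since $f(u,\E_tV_u,\E_tY_u,\E_tZ_u)$ is $\cF_t$-measurable, we have for $t\le u$
\begin{equation}\label{lip}
\|F_u-\E_tF_u\|\le L\big(\|V_u-\E_tV_u\|+\|Y_u-\E_tY_u\|+\|Z_u-\E_tZ_u\|\big).
\end{equation}
Applying $\cZ$ to the identity $Y_r+\int_0^rF_u\,du=Y_0+\int_0^rZ\,dM$ gives
\begin{equation}\label{mild}
Z_t=\cZ_tY_r+\int_t^r\cZ_tF_u\,du\qquad\text{for a.e. }t<r.
\end{equation}
Finally, $\osc(z,\tau)$ is the distance from $z$ to the adapted step processes on $\tau$. It is therefore a seminorm in $z$, and it does not increase when $\tau$ is refined.

\section{Chaotic representation along a net}\label{s3}

For a net $\tau$ and $t\in[0,T]$ let $\tau_t:=\{t_i\wedge t:0\le i\le n\}$. Let $\cG^\tau_t$ be the completed $\sigma$-algebra generated by $M_s(e)$ for $s\in\tau_t$ and $e\in H$, and let $P^\tau_t:=\E[\,\cdot\,|\cG^\tau_t]$. Note that $X_s$ is $\cG_t^\tau$-measurable for $s\in\tau_t$. The first lemma is essentially known, see \cite{BG}.

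\begin{lem}\label{kernels}
A random variable $\eta=\sum_nI_n(g_n)\in L_2$ is $\cG^\tau_t$-measurable if and only if every $g_n$ vanishes outside $(0,t]^n$ and is constant on each product of cells of $\tau_t$.
\end{lem}

\begin{proof}
Let $\phi=(\phi^W,\phi^N):[0,T]\to H$ be constant on the cells of $\tau_t$ and zero after $t$. Assume that its jump components are simple functions with values in $(-1,\infty)$. The stochastic exponential of $\int\phi\,dM$ is
\[
\sum_{n\ge0}\frac{I_n(\phi^{\otimes n})}{n!}=c_\phi\exp\Big(\int\phi^W\cdot dW+\iint\log(1+\phi^N)\,dN\Big),\qquad c_\phi>0.
\]
The left-hand sides span a dense subspace of the space described by the condition on the kernels: replace $\phi$ by $\varepsilon\phi$, differentiate at $\varepsilon=0$ and polarize. The right-hand sides span a dense subspace of $L_2(\cG^\tau_t)$, by the uniqueness theorem for Laplace transforms.
\end{proof}

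Thus $P_t^\tau$ averages the kernels over products of cells, and $t\mapsto P^\tau_t$ is strongly continuous. The lemma also shows that
\[
\HH:=L_2(\cG^\cR_T)
\]
is the space of terminal conditions used in \cite{GS}. The next lemma is a version of \cite[Lemmas 5.3 and 5.4]{GS} that needs no Malliavin differentiability.

\begin{lem}\label{linear}
Let $\eta\in L_2(\cG^\tau_r)$ and let $(q,u]$ be a cell of $\tau_r$. Then $\cZ\eta$ has a version on $[q,u)$ that is an $L_2$-continuous martingale. The random variables $\cZ_t\eta$ for $t\in[q,u)$ and $\E_t\eta$ for $t\le r$ are $\cG^\tau_t$-measurable. The function $G(t):=\|\cZ_t\eta\|^2$ is a power series in $t-q$ with non-negative coefficients. For $q\le s<t<u$ one has $\|\cZ_t\eta-\cZ_s\eta\|^2=\int_s^tG'(w)\,dw$, and for $q\le t<u$,
\begin{equation}\label{Gbounds}
G(t)\le\frac{\|\E_u\eta-\E_t\eta\|^2}{u-t},\qquad
G'(t)\le\frac{2\,\|\E_u\eta-\E_t\eta\|^2}{(u-t)^2}.
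\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{kernels}, $g_n(t,\cdot)$ is a step function that does not depend on $t\in(q,u]$. Hence the $n$th term of the series for $\cZ_t\eta$ in \eqref{repr} is a martingale on $[q,u]$. Its squared norm is a polynomial in $t-q$ with non-negative coefficients. The sum $G$ of these polynomials is non-decreasing and integrable, so it is finite on $[q,u)$. The measurability statements follow from Lemma \ref{kernels}.

By convexity, $G(w)\ge G(t)+G'(t)(w-t)$, and both terms on the right are non-negative. Integrating over $w\in(t,u)$ and using \eqref{iso} gives \eqref{Gbounds}.
\end{proof}

We always use this version. It equals $(u-t)^{-1}\E_t\int_t^u\cZ_w\eta\,dw$, so it is jointly measurable when $\eta$ depends measurably on a parameter. The following lemma extends \cite[Theorem 4.2]{GS}.

\begin{lem}\label{invariance}
In the situation of Theorem \ref{exist}, let $\xi$ be $\cG_T^\tau$-measurable and let $V_t$ be $\cG_t^\tau$-measurable for a.e.\ $t$. Then $Y_t$ is $\cG_t^\tau$-measurable for all $t$, and so are $Z_t$ and $F_t$ for a.e.\ $t$.
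\end{lem}

\begin{proof}
Start the Picard iteration at zero and put $F^n_u:=f(u,V_u,Y^n_u,Z^n_u)$. If $F^n_u$ is $\cG^\tau_u$-measurable for a.e.\ $u$, then by Lemma \ref{linear}
\[
Y^{n+1}_t=\E_t\xi+\int_t^T\E_tF^n_u\,du\quad\text{and}\quad Z^{n+1}_t=\cZ_t\xi+\int_t^T\cZ_tF^n_u\,du
\]
are $\cG_t^\tau$-measurable for a.e.\ $t$. This property passes to the limit $(Y,Z)$, and hence to $F$. The formula $Y_t=\E_t\xi+\int_t^T\E_tF_u\,du$ then gives the claim on $Y_t$ for every $t$.
\end{proof}

\section{$L_2$-variation for terminal conditions in $\HH$}\label{s4}

In this section we also assume:
\begin{enumerate}
\item[$(A_\cR)$] $\xi\in\HH$, and $V_t$ is $\cG^\cR_t$-measurable for every $t$.
\end{enumerate}
The condition on $V$ is automatic if $V_t$ is a function of $X_t$.

\begin{thm}\label{main}
Assume $(A_f)$, $(A_V)$ and $(A_\cR)$. Then $Z$ has a version that is $L_2$-continuous on each $[r_{k-1},r_k)$. For this version, for $k\in\{1,\dots,m\}$ and $\theta_k\in(0,1]$, consider the following assertions, each with some constant $c>0$.
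\begin{enumerate}[\rm(i)]
\item $\|Y_{r_k}-\E_sY_{r_k}\|^2\le c(r_k-s)^{\theta_k}$ for $r_{k-1}\le s<r_k$.
\item $\|Y_t-Y_s\|^2\le c\int_s^t(r_k-w)^{\theta_k-1}dw$ for $r_{k-1}\le s<t\le r_k$.
\item $\|Z_t\|^2\le c(r_k-t)^{\theta_k-1}$ for $r_{k-1}\le t<r_k$.
\item $\|Z_t-Z_s\|^2\le c\int_s^t(r_k-w)^{\theta_k-2}dw$ for $r_{k-1}\le s<t<r_k$.
\end{enumerate}
If $\theta_k<1$, all four assertions are equivalent. If $\theta_k=1$, then {\rm(i)} $\Leftrightarrow$ {\rm(ii)} $\Leftrightarrow$ {\rm(iii)} $\Rightarrow$ {\rm(iv)}.
\end{thm}

To characterize the optimal rate, put
\[
s_{k,j}:=r_k-2^{-j}(r_k-r_{k-1}),\qquad d_{k,j}:=\|\E_{s_{k,j+1}}Y_{r_k}-\E_{s_{k,j}}Y_{r_k}\|,\qquad j\ge0.
\]

\begin{thm}\label{rate}
Assume $(A_f)$, $(A_V)$ and $(A_\cR)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item There are nets $\tau^n$ with at most $n$ cells such that $\sup_n\sqrt n\,\var(\tau^n)<\infty$.
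\item There are nets $\tau^n$ with at most $n$ cells such that $\sup_n\sqrt n\,\osc(Z,\tau^n)<\infty$.
\item $\sum_{j\ge0}d_{k,j}<\infty$ for $k=1,\dots,m$.
\end{enumerate}
If assertion {\rm(i)} of Theorem \ref{main} holds for every $k$, then $\var(\tau)\le Cn^{-1/2}$ for the net $\tau$ formed by the points
\[
r_k-(r_k-r_{k-1})(i/n)^{2/\theta_k},\qquad 0\le i\le n,\quad 1\le k\le m.
\]
\end{thm}

\begin{rem}
(1) Testing (iv) against an element of $H$ gives assertion (iv) of \cite[Theorem 5.1]{GS}. By \cite[Remark 5.2(ii)]{GS}, the tested estimate does not imply (iii) for any exponent. So our (iv) is strictly stronger.

(2) For $\theta_k=1$, (iv) does not imply (iii), whatever the L\'evy process is. We adapt an example from \cite{GGG}. Let $T=m=1$ and $f=0$, let $e\in H$ be a unit vector, and put $\eta_n:=I_n(e^{\otimes n})/\sqrt{n!}$. For $\xi=\sum_{n\ge2}\eta_n/\sqrt{n(n-1)}$ one has $\|Z_t\|^2=-\log(1-t)$ and $\|Z_t-Z_s\|^2=\int_s^t(1-w)^{-1}dw$.

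(3) Condition (c) already holds if $\|Y_{r_k}-\E_sY_{r_k}\|=O(|\log(r_k-s)|^{-p})$ for some $p>\frac12$. To see this, apply the Cauchy--Schwarz inequality to the blocks $2^l\le j<2^{l+1}$. On the other hand, for $T=m=1$ and $\xi=\sum_{j\ge1}j^{-1}\eta_{2^j}$ one has $d_{1,j}\ge c/j$. So (c) fails for every generator.

(4) Unless $Z=0$, the rate $n^{-1/2}$ in (a) cannot be improved. Refine a net $\tau$ with $n$ cells to one with at most $2n$ cells and mesh at most $T/n$. Summing \eqref{bsde} in squares over these cells gives
\[
\|Z\|_{[0,T]}\le2\sqrt{2n}\,\var(\tau)+\sqrt{T/n}\,\|F\|_{[0,T]}.
\]
\end{rem}

Fix $k$ and write $q:=r_{k-1}$, $r:=r_k$. As in \cite{GM,GGG}, we compare $Z$ with the integrand of the linear problem. By \eqref{mild},
\[
Z_t=Z^k_t+R_t,\qquad Z^k_t:=\cZ_tY_r,\qquad R_t:=\int_t^r\cZ_tF_u\,du,
\]
for a.e.\ $t\in[q,r)$. By Lemma \ref{invariance}, Lemma \ref{linear} applies to $Y_r$ on the cell $(q,r]$, and to $F_u$ on the cell $(q,u]$ for a.e.\ $u\in(q,r)$. The key fact is that $R$ always satisfies (iii) and (iv) with exponent $1$, however irregular $\xi$ is.

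\begin{prop}\label{remainder}
The integral $R_t$ converges absolutely in $L_2(\Omega;H)$ for every $t\in[q,r)$. For $q\le s\le t<r$,
\[
\|R_t\|\le C,\qquad\|R_t-R_s\|^2\le C\int_s^t\frac{dw}{r-w}.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} By \eqref{Gbounds} and $\|F_u\|\le C(1+\|Z_u\|)$, for a.e.\ $t\in[q,r)$,
\[
\|Z_t\|\le\frac{C}{\sqrt{r-t}}+C\int_t^r\frac{\|Z_u\|}{\sqrt{u-t}}\,du.
\]
Insert this inequality into itself and use $\int_t^w(u-t)^{-1/2}(w-u)^{-1/2}du=\pi$. Since $\int_q^r\|Z_w\|dw<\infty$, we obtain
\begin{equation}\label{crude}
\|Z_t\|+\|F_t\|\le C(r-t)^{-1/2}\qquad\text{for a.e. }t\in[q,r).
\end{equation}
Hence $\int_t^r\|\cZ_tF_u\|du\le C\pi$ for every $t\in[q,r)$. From now on we use the version $Z=Z^k+R$ on all of $[q,r)$.

\emph{Step 2.} Let $h:=t-s$. We have
\[
R_t-R_s=\int_t^r(\cZ_tF_u-\cZ_sF_u)\,du-\int_s^t\cZ_sF_u\,du.
\]
By \eqref{Gbounds} and \eqref{crude}, the last integral has norm at most $C(h/(r-t))^{1/2}$. For $\eta=F_u$, and also for $\eta=Y_r$ with $u=r$, Lemma \ref{linear} gives $\|\cZ_t\eta-\cZ_s\eta\|^2\le\min\{G(t),hG'(t)\}$. Therefore
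\begin{equation}\label{minbound}
\|\cZ_t\eta-\cZ_s\eta\|\le\|\eta-\E_t\eta\|\,\min\Big\{\frac1{\sqrt{u-t}},\frac{\sqrt{2h}}{u-t}\Big\}.
\end{equation}
Bound the minimum by the geometric mean and use \eqref{crude}. This yields
\[
\|R_t-R_s\|\le C\Big(\frac h{r-t}\Big)^{1/2}+Ch^{1/4}\int_t^r(u-t)^{-3/4}(r-u)^{-1/2}du.
\]
Since $R$ is bounded, it follows that $\|R_t-R_s\|\le C(h/(r-t))^{1/4}$. The same geometric mean gives $\|Z^k_t-Z^k_s\|\le Ch^{1/4}(r-t)^{-3/4}$. Thus
\[
\|Z_t-\E_sZ_t\|\le\|Z_t-Z_s\|\le C(t-s)^{1/4}(r-t)^{-3/4}.
\]
The same bound holds for $Y$, by \eqref{Yincr} and \eqref{crude}, and for $\|V_t-\E_sV_t\|$, by $(A_V)$. So \eqref{lip} implies
\[
\|F_u-\E_tF_u\|\le C(u-t)^{1/4}(r-u)^{-3/4},\qquad q\le t<u<r.
\]

\emph{Step 3.} Insert this into \eqref{minbound}, now using the second entry of the minimum:
\[
\|R_t-R_s\|\le C\Big(\frac h{r-t}\Big)^{1/2}+C\sqrt h\int_t^r(u-t)^{-3/4}(r-u)^{-3/4}du\le C\Big(\frac h{r-t}\Big)^{1/2}.
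\]
Together with Step 1, this gives $\|R_t-R_s\|^2\le C\min\{1,x\}$ for $x:=h/(r-t)$. Finally, $\min\{1,x\}\le2\log(1+x)=2\int_s^t(r-w)^{-1}dw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The version $Z^k+R$ is $L_2$-continuous by Lemma \ref{linear} and Proposition \ref{remainder}.

(i) $\Rightarrow$ (iii), (iv): By Lemma \ref{linear}, $Z^k$ satisfies both estimates. By Proposition \ref{remainder}, so does $R$.

(iii) $\Rightarrow$ (ii): This is \eqref{Yincr}.

(ii) $\Rightarrow$ (i): Use $\|Y_r-\E_sY_r\|\le\|Y_r-Y_s\|$.

(iv) $\Rightarrow$ (iii) for $\theta_k<1$: Take $s=q$ and note that $\|Z_q\|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Steps 1 and 4 follow the known arguments for stochastic integrals without a generator, due to S.~Geiss \cite{Ge} and Sepp\"al\"a \cite{Se}. Proposition \ref{remainder} allows us to transfer them. We work on one interval $[q,r]$ at a time.

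\emph{Step 1.} Let $z$ be adapted with $\|z_t-z_s\|^2\le\int_s^t\phi(w)^2dw$ on $[q,r)$, where $\phi\ge0$ is non-decreasing and $J:=\int_q^r\phi<\infty$. Divide $[q,r]$ into $n$ cells with $\int_{I_i}\phi=J/n$. For $w\in I_i$ we have $(t_i-w)\phi(w)\le J/n$. Hence
\begin{equation}\label{equi}
\osc(z,\tau)^2\le\sum_i\int_{I_i}\|z_t-z_{t_{i-1}}\|^2dt\le\sum_i\int_{I_i}(t_i-w)\phi(w)^2dw\le\frac{J^2}n.
\end{equation}

\emph{Step 2.} Let $G(t):=\|Z^k_t\|^2$ and $\phi_0:=\sqrt{G'}$, a continuous non-decreasing function on $[q,r)$. We claim that $\sum_jd_{k,j}<\infty$ if and only if $\phi_0$ is integrable.

Drop the index $k$ and put $\ell_j:=s_{j+1}-s_j$. By monotonicity, $\phi_0$ is integrable if and only if $\sum_j\ell_j\phi_0(s_j)<\infty$. Since $d_j^2=\int_{s_j}^{s_{j+1}}G$, convexity and monotonicity give
\[
\frac{\ell_j\phi_0(s_j)}{\sqrt2}\le d_j\le\sqrt{\ell_jG(s_{j+1})}\le\sqrt{\ell_j}\Big(\sqrt{G(q)}+\sum_{i\le j}\sqrt{\ell_i}\,\phi_0(s_{i+1})\Big).
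\]
The claim follows by summation, because $\sum_{j\ge i}\sqrt{\ell_j}\le4\sqrt{\ell_i}$ and $\ell_i=2\ell_{i+1}$.

\emph{Step 3: (c) $\Rightarrow$ (a) $\Rightarrow$ (b).} By Proposition \ref{remainder}, Step 1 applies to $Z$ with $\phi(w)=C(\phi_0(w)+(r-w)^{-1/2})$. Add the points that divide $\int_0^T(1+\|Z_w\|^2)dw$ into $n$ equal parts. By \eqref{equi} and \eqref{Yincr}, the resulting net has at most $(m+1)n$ cells and variation at most $Cn^{-1/2}$. This proves (a), and (b) follows trivially.

\emph{Step 4: (b) $\Rightarrow$ (c).} Step 1 applies to $R$ with $\phi(w)=C(r-w)^{-1/2}$. Join the net obtained there with $\tau^n\cap[q,r]$ and with the equidistant net of $n$ cells. This gives a net of $[q,r]$ with at most $3n$ cells and mesh at most $T/n$. On it, $Z$ and $R$, and therefore $Z^k$, have oscillation at most $Cn^{-1/2}$. Since $Z^k$ is a martingale,
\[
\frac Cn\ge\sum_i\int_{I_i}(t_i-w)\phi_0(w)^2dw\ge\frac12\sum_i|I_i|^2\phi_0(t_{i-1})^2\ge\frac1{6n}\Big(\sum_i|I_i|\phi_0(t_{i-1})\Big)^2.
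\]
So these lower Riemann sums of $\phi_0$ are bounded, and Fatou's lemma shows that $\phi_0$ is integrable.

\emph{Step 5.} Under (i), assertion (iv) allows the choice $\phi(w)=C(r-w)^{\theta_k/2-1}$ in Step 1, which produces the stated net. By (iii), $1+\|Z_w\|^2\le C\phi(w)$. So \eqref{Yincr} bounds the increments of $Y$ on each cell by $Cn^{-1/2}$.
\end{proof}

\section{$L_2$-variation for arbitrary terminal conditions}\label{s5}

We now drop $(A_\cR)$. For a net $\tau$, the error of the best approximation of the data by functions of increments of $M$ is
\[
\varepsilon(\tau):=\|\xi-P^\tau_T\xi\|+\Big(\int_0^T\|V_t-P^\tau_tV_t\|^2dt\Big)^{1/2}.
\]
For $u,h>0$ put
\begin{align*}
a(u)&:=\sup\{\varepsilon(\tau):\tau\supseteq\cR,\ |\tau|\le u\},&
A(h)&:=\sqrt h\int_h^\infty\frac{a(u)}{u^{3/2}}\,du,\\
\Var(h)&:=\sup\{\var(\tau):\tau\supseteq\cR,\ |\tau|\le h\},&
b(h)&:=\max_k\|Y_{r_k}-\E_{(r_k-h)\vee r_{k-1}}Y_{r_k}\|.
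\end{align*}
The function $a$ is bounded and non-decreasing, so $2a(h)\le A(h)<\infty$. Under $(A_\cR)$ it vanishes. For $\cR=\{0,T\}$ one has $b(h)=\|\xi-\E_{T-h}\xi\|$, so that both $a$ and $b$ depend only on $\xi$ and $V$.

\begin{thm}\label{general}
Assume $(A_f)$ and $(A_V)$, and let $\xi\in L_2$. Then, for $0<h\le T$,
\[
b(h)\le\Var(h)\le C\big(b(h)+A(h)+\sqrt h\big).
\]
\end{thm}

\begin{rem}
Suppose that $\theta\in(0,1)$ and $a(u)\le cu^{\theta/2}$, or that $\theta=1$ and $\int_0^1a(u)u^{-3/2}du<\infty$. Then $A(h)\le Ch^{\theta/2}$. Consequently, $\Var(h)=O(h^{\theta/2})$ \emph{if and only if} assertion (i) of Theorem \ref{main} holds for all $k$ with $\theta_k=\theta$. Under $(A_\cR)$ this equivalence holds for every $\theta\in(0,1]$.
\end{rem}

\begin{cor}\label{sde}
Let $\alpha:\R^l\to\R^l$ and $\sigma:\R^l\to H^l$ be Lipschitz, and let
\[
V_t=v_0+\int_0^t\alpha(V_s)\,ds+\int_0^t\sigma(V_{s-})\,dM_s.
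\]
Let $\rho$ be a finite Borel measure on $[0,T]$, put $\cK:=L_2(\rho;\R^l)$, and let $\xi=\Phi(V)$ with a Borel function $\Phi:\cK\to\R$. Assume $(A_f)$ and, for some $\theta\in(0,1]$,
\begin{equation}\label{hoelder}
\|\Phi(V)-\Phi(U)\|\le c\|V-U\|^\theta\qquad\text{for all }U\in L_2(\Omega;\cK).
\end{equation}
Then every net $\tau$ satisfies
\[
\var(\tau)\le C\begin{cases}|\tau|^{\theta/2},&\theta<1,\\ |\tau|^{1/2}\big(1+\log(T/|\tau|)\big),&\theta=1.\end{cases}
\]
\end{cor}

Condition \eqref{hoelder} holds for every $\theta$-H\"older function of finitely many values of $V$ and of its path in $L_2([0,T];\R^l)$. It also holds, with $\theta=\frac13$, for $\xi=\one_{\{V_T^1>x\}}$ if $V_T^1$ has a bounded density. Indeed, as in \cite{Av}, the two indicators differ with probability at most $C\delta+\|V^1_T-U^1_T\|^2/\delta^2$ for every $\delta>0$.

We need two lemmas. For a measurable function $\omega\ge0$ on $(0,\infty)$ let
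\[
\Sigma_h[\omega]:=\sum_{j\ge0}2^{-j/2}\Big(\frac1{2^jh}\int_0^{2^jh}\omega(\delta)^2d\delta\Big)^{1/2}.
\]
This functional is monotone in $\omega$. For a measurable family $(\omega_s)$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big(\int\Sigma_h[\omega_s]^2ds\Big)^{1/2}\le\Sigma_h\Big[\Big(\int\omega_s^2\,ds\Big)^{1/2}\Big].
\end{equation}
The first lemma is a variant of the classical inequalities of Hardy and Marchaud, cf.\ \cite[Chapter 2]{DL}.

\begin{lem}\label{hardy}
Let $J=(s,u)$, let $\cK$ be a separable Hilbert space, and let $\psi\in L_2(J;\cK)$. Put $\omega_\psi(\delta)^2:=\int_s^{u-\delta}|\psi(t+\delta)-\psi(t)|^2dt$ for $\delta<u-s$, and $\omega_\psi(\delta):=0$ otherwise. Then every interval $I\subseteq J$ with $|I|\le h$ satisfies
\[
\|\psi\|_I\le\|\psi\|_{J\cap(u-h,u)}+4\Sigma_h[\omega_\psi].
\]
\end{lem}

\begin{proof}
We may assume $|J|>h$ and $|I|=h$. If $\psi_Q$ is the mean of $\psi$ over an interval $Q\subseteq J$, then
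\begin{equation}\label{variance}
\|\psi-\psi_Q\|_Q^2=\frac1{|Q|}\iint_{t,t'\in Q,\ t<t'}|\psi(t')-\psi(t)|^2dt\,dt'\le\frac1{|Q|}\int_0^{|Q|}\omega_\psi(\delta)^2d\delta.
\end{equation}
Let $n$ be minimal with $2^nh\ge|J|$. Choose intervals $I=Q_0\subset\dots\subset Q_n=J$ with $|Q_j|=2^jh$ for $j<n$. Write $\Sigma_h[\omega_\psi]=\sum_j2^{-j/2}x_j$, where $x_j$ is the quadratic mean of $\omega_\psi$ over $(0,2^jh)$. By \eqref{variance}, $\|\psi-\psi_{Q_j}\|_{Q_j}\le\sqrt2\,x_j$. For $1\le j\le n$ this gives
\[
\sqrt h\,|\psi_{Q_{j-1}}-\psi_{Q_j}|\le2^{-(j-1)/2}\|\psi-\psi_{Q_j}\|_{Q_j}\le2\cdot2^{-j/2}x_j.
\]
Hence $\|\psi-\psi_J\|_I\le2\Sigma_h[\omega_\psi]$. The same bound holds on the interval $(u-h,u)$. The constant function $\psi_J$ has the same norm on both intervals, so the triangle inequality completes the proof.
\end{proof}

Fix $k$ and write $q=r_{k-1}$, $r=r_k$ again. For $u\in(q,r]$ and $\eta\in L_2(\cF_u)$, we measure how far $\cZ\eta$ is from being a martingale on $(q,u)$ by
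\[
D_\eta(\delta)^2:=\int_q^{u-\delta}\|\E_t\cZ_{t+\delta}\eta-\cZ_t\eta\|^2dt,\qquad\delta<u-q,
\]
and we put $D_\eta(\delta):=0$ for $\delta\ge u-q$. This will be used for $\eta=F_u$, and for $\eta=Y_r$ with $u=r$.

\begin{lem}\label{drift}
For every net $\tau$,
\begin{equation}\label{stab}
\|Y_r-P^\tau_rY_r\|^2+\int_0^T\|F_u-P^\tau_uF_u\|^2du\le C\varepsilon(\tau)^2.
\end{equation}
Moreover,
\[
\Sigma_h[D_{Y_r}]+\int_q^r\Sigma_h[D_{F_u}]\,du\le CA(h).
\]
\end{lem}

\begin{proof}
Solve \eqref{bsde} with the data $P_T^\tau\xi$ and $(P_t^\tau V_t)_t$, and let $Y'$ and $F'$ be the resulting processes. By Lemma \ref{invariance}, $Y'_r$ is $\cG_r^\tau$-measurable and $F'_u$ is $\cG_u^\tau$-measurable for a.e.\ $u$. Theorem \ref{exist} gives $\|Y_r-Y'_r\|+\|F-F'\|_{[0,T]}\le C\varepsilon(\tau)$. This proves \eqref{stab}.

Given $\delta>0$, let $\tau'$ and $\tau''$ consist of $\cR$ together with the even, respectively odd, multiples of $\delta$ in $[0,T]$. Both nets have mesh at most $2\delta$. For a.e.\ $t\in(q,u-\delta)$, the interval $[t,t+\delta]$ contains exactly one multiple of $\delta$ and no point of $\cR$. It therefore lies inside a cell of $\tau'$ or inside a cell of $\tau''$.

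Let $\tau\in\{\tau',\tau''\}$ and consider those $t$ for which $[t,t+\delta]$ lies inside a cell of $\tau$. By Lemma \ref{linear}, the integrand defining $D_\eta(\delta)$ does not change at such $t$ when $\eta$ is replaced by $\eta-P_u^\tau\eta$. By \eqref{iso}, these $t$ contribute at most $4\|\eta-P^\tau_u\eta\|^2$. Thus
\[
D_\eta(\delta)^2\le4\|\eta-P_u^{\tau'}\eta\|^2+4\|\eta-P_u^{\tau''}\eta\|^2.
\]
The two nets do not depend on $\eta$ or $u$, so \eqref{stab} yields
\[
D_{Y_r}(\delta)^2+\int_q^rD_{F_u}(\delta)^2du\le Ca(2\delta)^2.
\]
By the Cauchy--Schwarz inequality and \eqref{mink}, the expression to be estimated is at most $C\sum_j2^{-j/2}a(2^{j+1}h)$. Since $a$ is non-decreasing, this is at most $CA(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For the lower bound, take a net that has $((r_k-h)\vee r_{k-1},r_k]$ as a cell, and use $\|Y_{r_k}-\E_sY_{r_k}\|\le\|Y_{r_k}-Y_s\|$.

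For the upper bound let $B:=b(h)+A(h)+\sqrt h$ and $\lambda:=12L^2$. Since $\Var$ is bounded, we may assume $\lambda h\le1$. It suffices to work on one interval $(q,r]$. Put $t^-:=(t-h)\vee q$ and, for an adapted process $U$,
\[
[U]^2:=\int_q^re^{\lambda(t-r)}\|U_t-\E_{t^-}U_t\|^2dt.
\]
The weight lies between $e^{-\lambda T}$ and $1$.

\emph{Step 1: the second-order integrand.} For an adapted square integrable $H$-valued process $z$ let $\psi^z_s(t):=\cZ_s(z_t)$. By \eqref{iso}, the map $z\mapsto\psi^z$ is a linear contraction from $L_2((q,r]\times\Omega;H)$ into $L_2((q,r]^2\times\Omega;H\otimes H)$. Put $\gamma_s(z):=\|\psi^z_s\|_{(s,(s+h)\wedge r)}$. By \eqref{iso}, Fubini's theorem and $e^{\lambda h}\le3$,
\begin{equation}\label{gamma}
[z]^2=\int_q^re^{\lambda(t-r)}\int_{t^-}^t\|\psi_s^z(t)\|^2ds\,dt\le3\int_q^re^{\lambda(s-r)}\gamma_s(z)^2ds.
\end{equation}

Now let $z=\cZ\eta$ with $\eta\in L_2(\cF_u)$ and $u\in(q,r]$. Then $z$ vanishes after $u$, so $\gamma_s(z)=0$ for $s\ge u$. For a.e.\ $s<u$ we apply Lemma \ref{hardy} to the function $\psi^z_s$ on $(s,u)$, with values in $L_2(\Omega;H\otimes H)$. It gives
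\[
\gamma_s(\cZ\eta)\le\beta_s(\eta)+4\zeta_s(\eta),\qquad
\beta_s(\eta):=\|\psi^z_s\|_{(s\vee(u-h),u)},\quad\zeta_s(\eta):=\Sigma_h[\omega_{\psi_s^z}].
\]
For each $\delta$ and a.e.\ $s<t$, \eqref{iso} shows that
\[
\psi^z_s(t+\delta)-\psi^z_s(t)=\cZ_s(\E_tz_{t+\delta}-z_t).
\]
Hence $\int_q^u\omega_{\psi^z_s}(\delta)^2ds\le D_\eta(\delta)^2$. Using \eqref{iso} for $\beta$ and \eqref{mink} for $\zeta$, we get
\begin{equation}\label{betazeta}
\int_q^u\beta_s(\eta)^2ds\le\|z\|^2_{(u^-,u)}=\|\eta-\E_{u^-}\eta\|^2,\qquad
\int_q^u\zeta_s(\eta)^2ds\le\Sigma_h[D_\eta]^2.
\end{equation}

\emph{Step 2: $[Z]+[F]\le CB$.} By \eqref{mild} and Step 1, for a.e.\ $s$,
\[
\gamma_s(Z)\le\beta_s(Y_r)+\int_s^r\beta_s(F_u)\,du+4\zeta_s(Y_r)+4\int_s^r\zeta_s(F_u)\,du.
\]
We estimate the four terms in $L_2((q,r),e^{\lambda(s-r)}ds)$. By \eqref{betazeta}, the first has norm at most $b(h)$. By \eqref{betazeta}, Minkowski's inequality and Lemma \ref{drift}, the last two have norm at most $CA(h)$. For the second, the Cauchy--Schwarz inequality and \eqref{betazeta} give
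\[
\int_q^re^{\lambda(s-r)}\Big(\int_s^r\beta_s(F_u)\,du\Big)^2ds
\le\frac1\lambda\int_q^r\int_s^re^{\lambda(u-r)}\beta_s(F_u)^2du\,ds\le\frac{[F]^2}\lambda.
\]
With \eqref{gamma} and the choice of $\lambda$, this yields $[Z]\le CB+[F]/(2L)$.

On the other hand, $[F]\le L([V]+[Y]+[Z])$ by \eqref{lip}. We have $[V]\le C\sqrt h$ by $(A_V)$. By \eqref{Yincr} and Fubini's theorem, $[Y]^2\le\int_q^r\|Y_t-Y_{t^-}\|^2dt\le Ch$. So $[Z]\le CB+[Z]/2$. Since $[Z]<\infty$, the claim follows.

\emph{Step 3: the increments of $Y$.} Let $I=(s,t]\subseteq(q,r]$ with $|I|\le h$. For $w\in I$ we have $w^-\le s$, so $\|Z_w-\E_sZ_w\|\le\|Z_w-\E_{w^-}Z_w\|$. Hence
\[
\|Z\|_I\le\|\E_sZ\|_I+C[Z].
\]
Let $\eta\in L_2(\cF_u)$ with $u\in(s,r]$. By the tower property, the function $\psi(w):=\E_s\cZ_w\eta$ on $(s,u)$ satisfies $\omega_\psi\le D_\eta$. Lemma \ref{hardy} and \eqref{iso} give
\[
\|\E_s\cZ\eta\|_I\le\|\eta-\E_{u^-}\eta\|+4\Sigma_h[D_\eta].
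\]
Apply this to $Y_r$ and to each $F_u$ in \eqref{mild}. By Lemma \ref{drift},
\[
\|\E_sZ\|_I\le b(h)+C[F]+CA(h).
\]
Step 2 and \eqref{Yincr} now show that $\|Y_t-Y_s\|\le CB$.

\emph{Step 4: the oscillation of $Z$.} Let $\tau\supseteq\cR$ with $|\tau|\le h$. In this step, sums run over the cells in $(q,r]$. Consider the seminorm
\[
p(z):=\Big(\sum_i\|\E_{t_{i-1}}z-\hat z_i\|_{I_i}^2\Big)^{1/2}\le\|z\|_{(q,r]}.
\]
A cell on which $z$ is a martingale does not contribute to $p(z)$. As in Step 3,
\[
\sum_i\|Z-\hat Z_i\|^2_{I_i}=\sum_i\|Z-\E_{t_{i-1}}Z\|_{I_i}^2+p(Z)^2\le C[Z]^2+p(Z)^2.
\]
By Lemma \ref{linear}, $p(\cZ P_r^\tau Y_r)=0$. Hence $p(\cZ Y_r)\le\|Y_r-P_r^\tau Y_r\|$.

For $\cZ P_u^\tau F_u$, only the cell $(t_{i-1},t_i]$ containing $u$ can contribute. Its contribution is at most $\|P_u^\tau F_u-\E_{t_{i-1}}P_u^\tau F_u\|$, and $t_{i-1}\ge u^-$. Therefore
\[
p(\cZ F_u)\le2\|F_u-P^\tau_uF_u\|+\|F_u-\E_{u^-}F_u\|.
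\]
By \eqref{mild} and \eqref{stab}, $p(Z)\le C(a(h)+[F])\le CB$. Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sde}]
Take $\cR=\{0,T\}$. The It\^o isometry and Gronwall's lemma give $\sup_t\|V_t\|<\infty$ and $\|V_t-V_s\|\le C\sqrt{t-s}$, so $(A_V)$ holds. Given $\tau$, consider the Euler scheme
\[
U_0:=v_0,\qquad U_{t_i}:=U_{t_{i-1}}+\alpha(U_{t_{i-1}})|I_i|+\int_{I_i}\sigma(U_{t_{i-1}})\,dM,
\]
with $U_t:=U_{t_{i-1}}$ on $[t_{i-1},t_i)$. Expanding $\sigma$ in an orthonormal basis of $H$ shows, by induction, that $U_t$ is measurable with respect to both $\cG_t^\tau$ and $\cG^\tau_T$. Another application of the It\^o isometry and Gronwall's lemma gives $\sup_t\|V_t-U_t\|\le C|\tau|^{1/2}$.

By \eqref{hoelder}, it follows that $a(u)\le C(u\wedge T)^{\theta/2}$. Using \eqref{hoelder} with the stopped process $V_{\cdot\wedge(T-h)}$ gives $b(h)\le Ch^{\theta/2}$. Now apply Theorem \ref{general} with $h=|\tau|$.
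\end{proof}

\section{Sharpness}\label{s6}

In this section $T=m=1$ and $f=0$. The first example works for every L\'evy process. It shows that the term $A(h)$ in Theorem \ref{general} is attained, and that outside $\HH$ a better choice of nets need not help.

\begin{example}
Let $\theta\in(0,1]$, let $e\in H$ be a unit vector, and take $V=0$. Put
\[
\kappa(x):=\int_{|x|}^1w^{(\theta-3)/2}dw\quad(x\ne0),\qquad
\xi:=\int_0^1\int_0^{t-}\kappa(t-s)\,dM_s(e)\,dM_t(e).
\]
Then $Z_t=e\int_0^{t-}\kappa(t-s)\,dM_s(e)$ is bounded in $L_2$. So $b(h)\le C\sqrt h$.

By scaling, $\int_\R|\kappa(x+y)-\kappa(x)|^2dx=c_\theta|y|^\theta$ with $c_\theta<\infty$. By the identity in \eqref{variance}, averaging the kernel $\kappa(t-s)$ over the cells of $\tau$ in one variable changes it by at most $(c_\theta|\tau|^\theta)^{1/2}$ in $L_2([0,1]^2)$. Averaging in both variables changes it by at most twice this amount. By Lemma \ref{kernels},
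\[
a(u)\le C(u\wedge1)^{\theta/2},\qquad A(h)\le C\sqrt h\,(1+\kappa(h)).
\]
On the other hand, $\Gamma(x):=\int_0^x(x-w)\kappa(w)^2dw$ is convex. So \emph{every} net with $n$ cells satisfies
\[
\osc(Z,\tau)^2\ge\sum_i\int_{I_i}\|Z_t-\E_{t_{i-1}}Z_t\|^2dt=\sum_i\Gamma(|I_i|)\ge n\Gamma(1/n)\ge\frac{\kappa(1/n)^2}{2n}.
\]
This matches the upper bound of Theorem \ref{general} for $h=1/n$. The exact order of the variation is $n^{-\theta/2}$ for $\theta<1$, and $n^{-1/2}\log n$ for $\theta=1$.
\end{example}

For uniformly elliptic continuous diffusions with bounded smooth coefficients, the analogue of Theorem \ref{main} holds for Borel functions of polynomial growth \cite[Theorem 1]{GGG}. One might expect that a non-degenerate Brownian part is also enough in the presence of jumps. This is not so, because the terminal value can reveal the time of a large jump.

\begin{example}\label{ou}
\emph{There are a real valued square integrable L\'evy process $X$ with standard Brownian part and a smooth function $g$ of polynomial growth with the following property. If $dV_t=-V_t\,dt+dX_t$, $V_0=0$ and $\xi=g(V_1)$, then $\xi\in L_2$ and assertion {\rm(i)} of Theorem \ref{main} holds with exponent $1$. However, {\rm(ii)}, {\rm(iii)} and {\rm(iv)} fail for every exponent.}

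Let $J_n:=2^{2^n}$, $\lambda_n:=J_n^{-3}$ and $\nu:=\sum_{n\ge1}\lambda_n\delta_{J_n}$. Let $X$ be the sum of $W$ and a compound Poisson process with L\'evy measure $\nu$. Then $V_1=\int_0^1e^{t-1}dX_t$. Choose a smooth $\chi$ with $\one_{[-1/2,1/2]}\le\chi\le\one_{(-1,1)}$, and put
\[
\epsilon_n:=16^{-n},\qquad c_n:=2^n\lambda_n^{-1/2},\qquad
g_n(x):=c_n\,\chi\Big(\frac{x/J_n-e^{-1/2}}{\epsilon_n}\Big).
\]
Let $g:=\sum_{n\ge n_0}g_n$, where $n_0$ is large enough for the estimates below. The function $g_n$ is supported in an interval $B_n$ of length $2\epsilon_nJ_n$ centred at $e^{-1/2}J_n$. These intervals are disjoint and $c_n\le J_n^2$, so $g$ is smooth and of polynomial growth. We claim that, for $n\ge n_0$,
\begin{equation}\label{hit}
\PP(V_1+y\in B_n)\le C\lambda_n\epsilon_n\qquad\text{whenever }|y/J_n-e^{-1/2}|\ge\tfrac1{10}.
\end{equation}
We distinguish three cases.
\begin{itemize}
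\item There is a jump larger than $J_n$, or there are at least two jumps of size $J_n$. This has probability at most $C\lambda_n^2\le C\lambda_n\epsilon_n$.
\item There is exactly one jump of size $J_n$. This has probability at most $\lambda_n$. Conditionally on it, the contribution of this jump to $V_1$ is independent of the rest and has a density bounded by $3/J_n$.
\item There is no jump of size $J_n$ or larger. Then $|V_1|\le J_{n-1}S$, where $S$ is the sum of $|\int_0^1e^{t-1}dW_t|$ and the total number of jumps. The event in \eqref{hit} forces $|V_1|\ge J_n/20$, hence $S\ge J_{n-1}/20$. Since $\E e^S<\infty$, this has probability at most $Ce^{-J_{n-1}/20}\le C\lambda_n\epsilon_n$.
\end{itemize}
This proves \eqref{hit}.

By the Clark--Ocone formula and the chain rule \cite[Lemmas 3.1 and 3.2]{GS}, for a.e.\ $t$,
\begin{equation}\label{CO}
\cZ_tg_n(V_1)=\E_t\Big(e^{t-1}g_n'(V_1),\ x\mapsto g_n(V_1+e^{t-1}x)-g_n(V_1)\Big).
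\end{equation}
Estimate \eqref{hit} applies to $y=0$, and to $y=e^{t-1}J_l$ for all $l$ if $t\ge\frac34$. Moreover, $\nu$ is finite, $|g_n'|\le Cc_n\one_{B_n}$ and $c_n^2\lambda_n\epsilon_n=4^{-n}$. Hence $\|g_n(V_1)\|\le C2^{-n}$, and $\|\cZ_tg_n(V_1)\|\le C2^{-n}$ for a.e.\ $t\ge\frac34$. It follows that $\xi\in L_2$ and that $\|Z_t\|\le C$ for a.e.\ $t\ge\frac34$. By \eqref{iso}, (i) holds with exponent $1$.

Now let $|t-\frac12|\le\epsilon_n/4$. Since $\PP(|V_1|\le\epsilon_nJ_n/4)\ge\frac12$ for $n\ge n_0$, we have $\E g_n(V_1+e^{t-1}J_n)\ge c_n/2$. Sum \eqref{CO} over all the functions $g_l$, which are non-negative, and take expectations. For a.e.\ such $t$ we obtain
\[
\|Z_t\|\ge\sqrt{\lambda_n}\,\E Z_t^N(J_n)\ge\sqrt{\lambda_n}\,\Big(\frac{c_n}2-\E\xi\Big)\ge2^{n-1}-\E\xi.
\]
Thus $\|Z_t\|$ is essentially unbounded near $t=\frac12$. Since $f=0$, each of (ii), (iii) and (iv) would imply that it is essentially bounded there.
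\end{example}

\section{Concluding remarks}

\begin{enumerate}[1.]
\item Section 7 of \cite{GS} lists several extensions. The first three, to processes without second moments, to several dimensions and to more general dependence on $Z$, are contained in our setting. For L\'evy driven SDEs, Example \ref{ou} rules out the literal extension, and Theorem \ref{general} provides a substitute.

\item The term $A(h)$ is optimal for the class of all data, but it is not a lower bound for each individual $\xi$. In particular, we do not decide whether the logarithm in Corollary \ref{sde} is needed for Lipschitz functionals of SDEs. Under the non-degeneracy hypotheses of \cite{BE} it is not.

\item Our arguments rely on orthogonality in $L_2$ and on the Lipschitz property of $f$. They do not cover the $L_p$-variation for $p\ne2$ or generators of quadratic growth.
\end{enumerate}

\begin{thebibliography}{99}

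\bibitem{Av} R. Avikainen, On irregular functionals of SDEs and the Euler scheme. \emph{Finance Stoch.} \textbf{13} (2009), 381--401.

\bibitem{BBP} G. Barles, R. Buckdahn and E. Pardoux, Backward stochastic differential equations and integral-partial differential equations. \emph{Stochastics Stochastics Rep.} \textbf{60} (1997), 57--83.

\bibitem{BG} F. Baumgartner and S. Geiss, Permutation invariant functionals of L\'evy processes. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 8607--8641.

\bibitem{BE} B. Bouchard and R. Elie, Discrete-time approximation of decoupled forward-backward SDE with jumps. \emph{Stochastic Process. Appl.} \textbf{118} (2008), 53--75.

\bibitem{BT} B. Bouchard and N. Touzi, Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. \emph{Stochastic Process. Appl.} \textbf{111} (2004), 175--206.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}. Springer, Berlin, 1993.

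\bibitem{GGG} C. Geiss, S. Geiss and E. Gobet, Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition. \emph{Stochastic Process. Appl.} \textbf{122} (2012), 2078--2116.

\bibitem{GGL} C. Geiss, S. Geiss and E. Laukkarinen, A note on Malliavin fractional smoothness for L\'evy processes and approximation. \emph{Potential Anal.} \textbf{39} (2013), 203--230.

\bibitem{GS} C. Geiss and A. Steinicke, $L_2$-variation of L\'evy driven BSDEs with non-smooth terminal conditions. \emph{Bernoulli} \textbf{22} (2016), 995--1025.

\bibitem{Ge} S. Geiss, Quantitative approximation of certain stochastic integrals. \emph{Stoch. Stoch. Rep.} \textbf{73} (2002), 241--270.

\bibitem{GN} S. Geiss and T.-T. Nguyen, On Riemann--Liouville type operators, BMO, gradient estimates in the L\'evy--It\^o space, and approximation. arXiv:2009.00899.

\bibitem{GY} S. Geiss and J. Ylinen, Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} \textbf{272} (2021), no. 1335.

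\bibitem{GM} E. Gobet and A. Makhlouf, $L_2$-time regularity of BSDEs with irregular terminal functions. \emph{Stochastic Process. Appl.} \textbf{120} (2010), 1105--1132.

\bibitem{HNS} Y. Hu, D. Nualart and X. Song, Malliavin calculus for backward stochastic differential equations and application to numerical solutions. \emph{Ann. Appl. Probab.} \textbf{21} (2011), 2379--2423.

\bibitem{Ito} K. It\^o, Spectral type of the shift transformation of differential processes with stationary increments. \emph{Trans. Amer. Math. Soc.} \textbf{81} (1956), 253--263.

\bibitem{Se} H. Sepp\"al\"a, Optimal approximation rate of certain stochastic integrals. arXiv:0901.2777.

\bibitem{TL} S. Tang and X. Li, Necessary conditions for optimal control of stochastic systems with random jumps. \emph{SIAM J. Control Optim.} \textbf{32} (1994), 1447--1475.

\bibitem{Zh} J. Zhang, A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} \textbf{14} (2004), 459--488.

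\end{thebibliography}

\end{document}
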